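\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[most]{tcolorbox}
\usepackage[colorlinks=true,citecolor=green!50!black,linkcolor=red!60!black]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\pad}{pad}
\newcommand{\yes}{\ensuremath{\mathsf{YES}}}
\newcommand{\no}{\ensuremath{\mathsf{NO}}}
\newcommand{\yesdist}{\ensuremath{\mathcal{D}_{\yes}}}
\newcommand{\nodist}{\ensuremath{\mathcal{D}_{\no}}}
\newcommand{\lA}{\mathtt{A}}
\newcommand{\lB}{\mathtt{B}}
\newcommand{\lC}{\mathtt{C}}
\newcommand{\Draw}{\ensuremath{\mathsf{Draw}}}
\newcommand{\Insert}{\ensuremath{\mathsf{Insert}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
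\newtheorem{observation}[lemma]{Observation}
\newtheorem{definition}[lemma]{Definition}
\newtcolorbox{procbox}{colback=white,colframe=black,arc=0pt,boxrule=0.6pt}

\title{A Short Proof that Approximating Maximum Matching\\ Requires Almost Quadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Behnezhad, Roghani, and Rubinstein [STOC'24] proved that for every $\delta>0$ there is an $\epsilon>0$ such that $\Omega(n^{2-\delta})$ adjacency list queries are needed to estimate the maximum matching size of an $n$-vertex graph within $\epsilon n$. Azarmehr, Behnezhad, Roghani, and Rubinstein later extended this to adjacency matrix queries. Both proofs use a nested construction and a long analysis of what the algorithm can infer about it.

\smallskip
We give a short, self-contained proof of both theorems. Every vertex of our instance carries a random word, and the two cases to be distinguished differ only in how they treat the last letter. We answer the queries with an exact simulator that draws letters only when it needs them. One recurrence shows that it is unlikely ever to need a last letter.
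\end{abstract}

\section{Introduction}

A \emph{matching} in a graph is a set of edges no two of which share an endpoint. How much of an $n$-vertex graph must be read to estimate the size of a maximum matching within $\epsilon n$? The question has been studied both for adjacency list queries, which return the $i$-th neighbor of a vertex, and for adjacency matrix queries, which tell whether two vertices are adjacent. In either model, $O(n^2)$ queries reveal the whole graph.

\paragraph{Related work:} For maximum degree $\Delta$, Yoshida, Yamamoto, and Ito~\cite{YYI09} showed that $\Delta^{O(1/\epsilon^2)}$ queries suffice. Cohen and Roghani~\cite{CR26} recently obtained $\Delta^{O(1/\epsilon)}$ for bipartite graphs. Without a degree bound, Bhattacharya, Kiss, and Saranurak~\cite{BKS23} gave an algorithm with $n^{2-\Omega_\epsilon(1)}$ adjacency matrix queries.

As for lower bounds, Parnas and Ron~\cite{PR07} proved that $\Omega(n)$ adjacency list queries are needed. Behnezhad, Roghani, and Rubinstein then proved bounds of $n^{6/5-o(1)}$~\cite{BRR23a}, of $\Delta^{\Omega(1/\epsilon)}$ for sparse graphs~\cite{BRR23b}, and finally of $\Omega(n^{2-\delta})$~\cite{BRR24}. Together with Azarmehr, they adapted the last proof to the adjacency matrix model~\cite{ABRR25}. These two papers contain the only proofs of a near-quadratic bound that we know of.

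\paragraph{Our contribution:} We give a simpler proof of the main theorem of~\cite{BRR24}. It covers the matching lower bound of~\cite{ABRR25} at no extra cost.

\begin{tcolorbox}
\begin{theorem}[\textbf{Main Result}]\label{thm:main}
For every $\delta>0$ there is an $\epsilon>0$ with the following property. A randomized algorithm that estimates the maximum matching size of $n$-vertex graphs within $\epsilon n$, with probability at least $2/3$, needs $\Omega(n^{2-\delta})$ queries, even if it may use both adjacency list and adjacency matrix queries.

For even $n$, the bound holds under the promise that the graph is bipartite and that a maximum matching is either perfect or misses between $4\epsilon n$ and $11\epsilon n$ vertices.
\end{theorem}
\end{tcolorbox}

The construction has one recursion instead of two nested ones. The analysis never estimates the algorithm's posterior beliefs, and it does not use the tree coupling of~\cite{BRR23b} on which~\cite{BRR24} relies. The only theorem we quote is the Chernoff bound. We do pay in the value of the constant: our $\epsilon$ is doubly exponentially small in $1/\delta$, whereas the proof in~\cite{BRR24} takes $\epsilon=\delta^{O(1/\delta^2)}$.

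\paragraph{Paper organization:} Section~\ref{sec:techniques} explains the ideas and their sources. Sections~\ref{sec:prelim} and~\ref{sec:parameters} fix notation and parameters. Section~\ref{sec:input} builds the input and reduces Theorem~\ref{thm:main} to an indistinguishability lemma, which Section~\ref{sec:indist} proves.

\section{Our Techniques: Drawing the Input Lazily}\label{sec:techniques}

\subsection{Background on Existing Lower Bounds}

The instances of~\cite{BRR23a,BRR23b} have a sparse \emph{core}, hidden behind edges to dummy vertices. Their analysis needs the explored part of the core to be a forest, which fails once about $\sqrt n$ core edges are found. To get past this, \cite{BRR24} nests layered instances of decreasing degrees inside one another. It then shows that the explored components of inner edges are small, so that fewer cycles appear at each level.

We keep several ideas from this line of work. A chain of sets $A_j,B_j$ joined by rare \emph{special} edges comes from~\cite{BRR23b}. So does the use of vertices that erase information along a path, called \emph{delusive} there. Decreasing degrees and the role of small inner components come from~\cite{BRR24}. Our \emph{candidate} pairs, a random superset of the edges that is independent of the hidden structure, are a simple form of the pseudo edges of~\cite{ABRR25}. We pass from matrix queries to list queries by a reduction of Behnezhad~\cite[Section~5]{Beh21}, who used it to design algorithms.

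\subsection{One Chain and One Recurrence}

Our core has $N$ vertices per side and levels $j=k,\dots,L$, where $k\approx 7/\delta$. Degrees at level $j$ are about $N^{1/j}$. Each vertex has one hidden letter per level, which says whether the vertex stops in $A_j$, stops in $B_j$, or continues. The edges to $B_j$ are weighted so that all vertices reaching level $j$ have exactly the same expected degree among themselves. As a result, a query that attaches a new leaf to the explored graph can be answered knowing only first letters.

A simulator can therefore postpone drawing the other letters, and record their dependencies in a rooted forest. When it needs the level-$j$ letter of a vertex, with constant probability it may choose $\lB$ without looking at the parent. Otherwise it recurses on the parent. This is a standard device of perfect sampling~\cite{PW96}, used here in the recursive form of Anand and Jerrum~\cite{AJ22}. When a query joins two vertices seen before, the simulator draws their letters level by level. This deletes forest edges, and the simulator stops once the answer can be drawn or the tree of one endpoint can be re-rooted and hung below the other.

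Work at level $j$ causes work at level $j+1$ in only three ways:
\begin{itemize}[itemsep=0pt]
\item the simulator meets a special edge;
\item a path of about $j/k$ forest edges survives the passage to level $j+1$; or
\item a new edge closes a short cycle or lands near a vertex whose level-$j$ letter is known.
\end{itemize}
Each costs a factor of $N^{-1/(kj)}$ or better. The exponents $1/j$ are chosen so that paths of length $j/k$ rarely survive, while balls of that radius have only $N^{O(1/k)}$ vertices. Since the harmonic series diverges, no work is left after a constant number of levels.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation:} We write $\mu(G)$ for the maximum matching size of $G$. Asymptotic notation refers to $N\to\infty$, and hidden constants depend only on $\delta$. ``With high probability'' means with probability $1-o(1)$. In a bipartite graph, a \emph{pair} consists of one vertex from each side.

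\paragraph{Problem Definition:} An adjacency list query $(v,i)$ returns the $i$-th entry in the list of neighbors of $v$, or $\perp$ if there is none. The order of each list is part of the input. An adjacency matrix query $(u,v)$ returns whether $uv$ is an edge. Queries may be adaptive.

\paragraph{Probabilistic Tools:} We use two standard facts.

\begin{proposition}[Chernoff Bound]
If $X$ is binomial and $0<\eta\le1$, then
\[
\Pr\big[|X-\E X|\ge\eta\E X\big]\le 2\exp(-\eta^2\E X/3).
\]
\end{proposition}

\begin{proposition}\label{prop:matching}
Consider a bipartite graph with at most $N$ vertices per side, in which each pair is independently an edge with probability at least $d/N$, where $d\to\infty$. With high probability, some matching covers all but $o(N)$ vertices of the smaller side.
\end{proposition}
\begin{proof}
Let $\eta=d^{-1/3}$. The probability that some two sets of at least $\eta N$ vertices on opposite sides span no edge is at most $4^N\exp(-d\eta^2N)=o(1)$. If there are no such sets, any maximal matching will do.
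\end{proof}

\section{Table of Parameters}\label{sec:parameters}

We assume that $\delta\le 1$ and that $N$ is sufficiently large.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|l|}
\hline
Parameter & Value & Role\\
\hline\hline
$k$ & $\lceil 7/\delta\rceil$ & first level\\
$L$ & $k\cdot3^k$ & last level\\
$Q$ & $N^{2-7/k}$ & bound on the number of queries\\
$d_j$ & $N^{1/j}$ & degree scale of level $j$\\
$p$ & $d_k/N$ & probability that a pair is a candidate\\
$\lambda_j$ & $d_{j+1}/d_j=N^{-1/(j(j+1))}$ & probability of a deep mode\\
$\gamma_j$ & $N^{-1/(kj)}$ & probability of a special mode\\
$\alpha$ & $6^{-(L-k+1)}$ & probability of the word $\lC\cdots\lC$\\
$\beta$ & $\frac23\sum_{j=k+1}^{L}6^{-(j-k)}$ & probability of lying in $B_{k+1}\cup\dots\cup B_L$\\
$\epsilon$ & $\alpha/60$ & additive error\\
\hline
\end{tabular}
\end{center}

\section{Input Distribution and its Characteristics}\label{sec:input}

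We will define distributions \yesdist{} and \nodist{} over bipartite graphs $G$ with two fixed sides of $N$ vertices each. We call $G$ the \emph{core}. The input is a bipartite graph $G^*$ obtained from the core by a deterministic rule. It has $6M$ vertices, where
\[
M=N+s,\qquad s=\lceil(1-2\beta-\alpha/2)N\rceil .
\]
Note that $0\le s\le N$, since $\beta<2/15$. The theorem follows from two lemmas.

\begin{lemma}\label{lem:final}
Each list or matrix query to $G^*$ can be answered with at most one matrix query to $G$. With high probability, a maximum matching of $G^*$ is perfect if $G\sim\yesdist$, and misses $\alpha N\pm o(N)$ vertices if $G\sim\nodist$.
\end{lemma}

\begin{lemma}\label{lem:indist}
For every deterministic algorithm that makes at most $Q$ matrix queries to $G$, the laws of the sequence of answers under \yesdist{} and \nodist{} have total variation distance $o(1)$.
\end{lemma}

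\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n$ be even. Take the largest $N$ with $6M\le n$, and pad $G^*$ to $n$ vertices with isolated edges. Then $n/12-1\le N\le n/6$, so $5\epsilon n-1\le\alpha N\le 10\epsilon n$. By Lemma~\ref{lem:final}, with high probability the promise holds, and the maximum matching size is $n/2$ under \yesdist{} and less than $n/2-2\epsilon n$ under \nodist.

Suppose that an estimator uses at most $Q$ queries. Testing whether its output is at least $n/2-\epsilon n$ distinguishes the two cases with advantage $1/3-o(1)$, using at most $Q$ matrix queries to $G$. Some fixing of its random bits keeps this advantage, which contradicts Lemma~\ref{lem:indist}. Finally, $Q=\Omega(n^{2-\delta})$. For odd $n$, add an isolated vertex.
\end{proof}

\subsection{Words and Balanced Kernels}

A \emph{random letter} is $\lA$, $\lB$, or $\lC$ with probabilities $1/6$, $2/3$, and $1/6$. Let $\Omega_j$ be the set of words $x_jx_{j+1}\cdots x_L$, and let $\pi_j$ be the law of such a word with independent random letters. A \emph{kernel} is a symmetric function of two words with values in $[0,1]$. A kernel $W$ on $\Omega_j$ is \emph{balanced} if
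\[
\E_{X\sim\pi_j}W(x,X)=1/3\qquad\text{for every }x\in\Omega_j.
\]
When we apply a kernel on $\Omega_j$ to longer words, it ignores the letters before position $j$.

Let $U\subset\Omega_j$ consist of the words that do not begin with $\lB$, and let $F$ be any kernel on $U$. Put $f(x)=\E[F(x,X)\mid X\in U]$ and $\bar f=\E[f(X)\mid X\in U]$. We extend $F$ symmetrically to $\Omega_j$ by
\[
\pad(F)(x,x')=
\begin{cases}
F(x,x') & \text{if } x,x'\in U,\\
(1-f(x))/2 & \text{if } x\in U,\ x'\notin U,\\
(1+\bar f)/4 & \text{if } x,x'\notin U.
\end{cases}
\]
The kernel $\pad(F)$ is always balanced, because $\pi_j(U)=1/3$ and
\[
\frac13 f(x)+\frac23\cdot\frac{1-f(x)}2=\frac13,
\qquad
\frac13\cdot\frac{1-\bar f}2+\frac23\cdot\frac{1+\bar f}4=\frac13 .
\]

\subsection{The Recursive Construction of the Core}

Every pair $e$ has a \emph{mode} $m_j(e)$ at each level $j$. For $k\le j<L$, the mode is \emph{deep} with probability $\lambda_j$, \emph{special} with probability $\gamma_j$, and \emph{plain} otherwise. The mode $m_L(e)$ is always plain. The modes determine balanced kernels $W^e_j$ on $\Omega_j$. The base case is the only difference between the two distributions:
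\[
W^e_L\equiv 1/3\ \text{ in }\yesdist,\qquad W^e_L=\pad(0)\ \text{ in }\nodist.
\]
For $j<L$ we let $W^e_j=\pad(F)$, where $F$ depends on $m_j(e)$.
\begin{itemize}[itemsep=0pt]
\item \textbf{Plain:} $F=0$.
\item \textbf{Special:} $F=1$ if one word begins with $\lA$ and the other with $\lC\lB$, and $F=0$ otherwise.
\item \textbf{Deep:} $F(\lC z,\lC z')=W^e_{j+1}(z,z')$, and $F=0$ if either word begins with $\lA$.
\end{itemize}

\begin{definition}[Core]
Independently, give every vertex $v$ a word $x(v)=x_k(v)\cdots x_L(v)$ from $\pi_k$, draw all modes, and make every pair a \emph{candidate} with probability $p$. Given these choices, each candidate $e=uw$ independently gets a \emph{label} $y(e)\in\{0,1\}$, equal to $1$ with probability $W^e_k(x(u),x(w))$. The edges of $G$ are the candidates with label $1$ for which neither word begins with $\lB$.
\end{definition}

We say that $e=uw$ \emph{descends at level $j$} if $m_j(e)$ is deep and $x_j(u)=x_j(w)=\lC$.

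\begin{observation}\label{obs:local}
If $e=uw$ descends at level $j$, then $W^e_j(x(u),x(w))=W^e_{j+1}(x(u),x(w))$. Otherwise $W^e_j(x(u),x(w))$ is a function of $m_j(e)$ and the letters of $u$ and $w$ at position $j$, and also those at position $j+1$ if the mode is special. For $j<L$ this function is the same in \yesdist{} and \nodist.
\end{observation}
\begin{proof}
Only the padding in the deep mode needs checking. There $f(\lA z)=0$, and $f(\lC z)=1/6$ because $W^e_{j+1}$ is balanced.
\end{proof}

\begin{claim}\label{clm:core}
With high probability, $\mu(G)=2\beta N\pm o(N)$ under \nodist, and $\mu(G)\ge(2\beta+\alpha)N-o(N)$ under \yesdist.
\end{claim}
\begin{proof}
Let $A_j$ and $B_j$ be the sets of vertices whose words begin with $\lC^{j-k}\lA$ and $\lC^{j-k}\lB$. Let $Z$ be the set of vertices with word $\lC\cdots\lC$. With high probability, on each side these sets have their expected sizes up to $o(N)$. Condition on such words.

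Let $k\le j<L$. A pair between $A_j$ and $B_{j+1}$ is an edge whenever it is a candidate, its modes before level $j$ are deep, and its level-$j$ mode is special. This has probability $\gamma_jd_j/N$, and $\gamma_jd_j\to\infty$. The expected size of $B_{j+1}$ is $2/3$ of that of $A_j$. By Proposition~\ref{prop:matching}, all but $o(N)$ vertices of $B_{j+1}$ can be matched into $A_j$. Over all $j$ and both sides, this gives $2\beta N-o(N)$ disjoint edges. Under \yesdist, a pair inside $Z$ is an edge with probability at least $d_L/(3N)$, which gives $\alpha N-o(N)$ more.

It remains to show that $B_{k+1}\cup\dots\cup B_L$ is a vertex cover under \nodist. Let $e=uw$ be an edge, and let $j$ be the first level at which it does not descend. Both words begin with $\lC^{j-k}$, and $W^e_j(x(u),x(w))>0$. So either an endpoint lies in $B_j$, or the mode is special and an endpoint lies in $B_{j+1}$. The vertices of $B_k$ are isolated by definition.
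\end{proof}

\subsection{Adding Dummy Vertices}

First add $s$ \emph{dummy} vertices to each side of $G$, and join each of them to the whole opposite side, dummies included. Call the result $G^+$. It has $M$ vertices per side.

Next we follow~\cite[Section~5]{Beh21}. For each vertex $v$ of $G^+$, the graph $G^*$ has three vertices $v,v',v''$ and the edge $v'v''$. For each pair $uw$ of $G^+$, it has the edges $uw$ and $u'w'$ if $uw$ is an edge of $G^+$, and the edges $uw'$ and $u'w$ otherwise. Placing $v'$ on the side of $v$, and $v''$ on the other side, shows that $G^*$ is bipartite. If $w$ is the $i$-th vertex on the side of $G^+$ opposite to $u$, then the $i$-th entry in the list of $u$, and in the list of $u'$, is whichever of $w,w'$ is a neighbor. The list of $u'$ ends with $u''$.

\begin{proof}[Proof of Lemma~\ref{lem:final}]
Every list entry and every adjacency in $G^*$ depends on at most one pair of $G$. Some maximum matching of $G^*$ contains all the pendant edges $v'v''$, and removing their endpoints leaves $G^+$. So maximum matchings of $G^*$ and $G^+$ miss equally many vertices.

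We have $\mu(G^+)=\min\{M,\mu(G)+2s\}$. The upper bound is clear. For the lower bound, extend a maximum matching of $G$ by matching free core vertices to dummies, and then match any remaining dummies to each other. Hence the number of missed vertices is $2\max\{0,N-s-\mu(G)\}$. Since $N-s=(2\beta+\alpha/2)N-O(1)$, Claim~\ref{clm:core} completes the proof.
\end{proof}

\section{Indistinguishability of the \texorpdfstring{\yes{} and \no{}}{YES and NO} Distributions}\label{sec:indist}

We now prove Lemma~\ref{lem:indist}. Fix a deterministic algorithm that makes at most $Q$ matrix queries to the core. We may assume that it queries only pairs and never repeats a query. We describe a simulator that answers these queries, show that its answers have exactly the right law, and then bound how often it reaches each level.

\subsection{The Simulator}

The candidates and modes are drawn in advance and kept in a table, from which the simulator reads one entry at a time. Letters and labels are drawn on demand. A candidate is \emph{found} once it has been queried. A vertex has \emph{depth} $j$ if exactly its letters before position $j$ have been drawn.

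The simulator keeps a rooted forest on the vertices, whose edges are some of the found candidates. Initially every vertex is a root of depth $k$. The following invariant holds between operations.
\begin{enumerate}
\item[$(*)$] If $w$ has depth $j$ and is joined to its parent $u$ by $e$, then $j\le L$ and $u$ has depth at least $j$. The modes of $e$ read so far are exactly those before level $j$, and they are all deep.
\end{enumerate}

The forest describes the law of the missing letters. To \emph{complete} a state, fill in these letters from the roots downwards. A root gets independent random letters. A vertex $w$ as in $(*)$ gets the suffix $z\in\Omega_j$ with probability
\begin{equation}\label{eq:child}
\pi_j(z)\,K^e_j(x(u),z),\qquad\text{where}\quad
K^e_j=\begin{cases}3W^e_j & \text{if } y(e)=1,\\[2pt] \frac32(1-W^e_j) & \text{if } y(e)=0.\end{cases}
\end{equation}
This is a probability distribution because $W^e_j$ is balanced. Completion is used only in the analysis, so it may depend on unread modes.

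\begin{observation}\label{obs:child}
Let $\nu$ be the law of $x_j(w)$ under~\eqref{eq:child}, or of $(x_j(w),x_{j+1}(w))$ if $m_j(e)$ is special.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item The law $\nu$ is determined by $y(e)$, $m_j(e)$, and the letters of $u$ in the same positions. For $j<L$ it is the same in \yesdist{} and \nodist.
\item Given $x(u)$ and these letters of $w$, the later letters of $w$ follow~\eqref{eq:child} at level $j+1$ if $e$ descends at level $j$. Otherwise they are independent random letters.
\item If $m_j(e)$ is plain, then $\nu(\lB)\ge1/2$.
\end{enumerate}
\end{observation}
\begin{proof}
Parts (i) and (ii) follow from Observation~\ref{obs:local} and the identity $\sum_z\pi_{j+1}(z)K^e_{j+1}(x(u),z)=1$. For (iii), the kernel $W^e_j$ is $\pad(0)$ or the constant $1/3$, so it lies in $[1/4,1/2]$ when one word begins with $\lB$. There $K^e_j\ge3/4$ for either label, and so $\nu(\lB)\ge\frac23\cdot\frac34$.
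\end{proof}

The first procedure makes sure that the letter $x_j(w)$ has been drawn. It is called only when $w$ has depth at least $j$. We write $\mathbf 1_\lB$ for the point mass at $\lB$.

\begin{procbox}
$\Draw(w,j)$:
\begin{enumerate}[itemsep=0pt]
\item If $x_j(w)$ is already drawn, return. If $w$ is a root, let $x_j(w)$ be a random letter and return.
\item Let $e$ join $w$ to its parent $u$, and read $m_j(e)$. If it is plain, toss a fair coin. On heads, set $x_j(w)=\lB$, delete $e$ from the forest, and return.
\item Call $\Draw(u,j)$. If the mode is special, also call $\Draw(u,j+1)$.
\item Draw $x_j(w)$, together with $x_{j+1}(w)$ if the mode is special, from $\nu$. If the mode is plain, use the law $2\nu-\mathbf 1_\lB$ instead.
\item Delete $e$ from the forest unless it descends at level $j$.
\end{enumerate}
\end{procbox}

The second procedure draws the label of a newly found candidate $e=uw$. If $e$ has an endpoint that lies on no previously found candidate, we let $w$ be such an endpoint.

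\begin{procbox}
$\Insert(e)$: for $j=k,k+1,\dots$ do the following.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If the root of the tree of $w$ has depth $j$ and $u$ lies in another tree: re-root the tree of $w$ at $w$, make $w$ a child of $u$ through $e$, draw a label $y(e)$ that is $1$ with probability $1/3$, and stop.
\item Call $\Draw(u,j)$ and $\Draw(w,j)$, and then read $m_j(e)$. If it is special, also call $\Draw(u,j+1)$ and $\Draw(w,j+1)$. Unless $e$ descends at level $j$, draw a label $y(e)$ that is $1$ with probability $W^e_j(x(u),x(w))$, and stop.
\end{enumerate}
\end{procbox}

The probability in step~(b) is known by Observation~\ref{obs:local}. The loop stops by level $L$, where no pair descends. To answer a query $e=uw$, the simulator reads whether $e$ is a candidate, and reports a non-edge if it is not. Otherwise it runs $\Insert(e)$, $\Draw(u,k)$, and $\Draw(w,k)$. The label and the two first letters then determine the answer.

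Both procedures preserve $(*)$. In \Draw, an edge is kept only if its mode is deep, and the parent's letter is then drawn before the child's. In iteration $j$ of \Insert, both endpoints have depth at least $j$. So when step~(a) applies, every vertex on the reversed path has depth exactly $j$.

\subsection{The Simulator Is Exact}

In this subsection the table of candidates and modes is fixed.

\begin{claim}\label{clm:draw}
From any state, running $\Draw(w,j)$ and then completing gives the words the same joint law as completing at once.
\end{claim}
\begin{proof}
We use induction on the number of ancestors of $w$. The claim is clear if the call returns in step~1. Otherwise, the call changes the completion rules only for $w$ and its ancestors, so it suffices to consider their words.

By induction, the calls in step~3 preserve the joint law of the words of the proper ancestors of $w$. These words thus have the right law whatever the outcome of the fair coin. Given these words, the new letters of $w$ have law $\nu$; in the plain case this holds because $\frac12\mathbf 1_\lB+\frac12(2\nu-\mathbf 1_\lB)=\nu$. By Observation~\ref{obs:child}(ii), the later letters of $w$ are then completed with the right conditional law.
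\end{proof}

\begin{lemma}\label{lem:exact}
Under each of \yesdist{} and \nodist, the simulated answers have the same law as the true answers.
\end{lemma}
\begin{proof}
We show by induction on the queries that the history of answers and the completed words have the same joint law as in the true experiment. This holds initially. By Claim~\ref{clm:draw}, it suffices to show that, from any state, the following two experiments give the same joint law to the words and the label of a new candidate $e=uw$:
\begin{itemize}[itemsep=0pt]
\item complete, and then let $y(e)=1$ with probability $W^e_k(x(u),x(w))$;
\item run $\Insert(e)$, and then complete.
\end{itemize}
By Claim~\ref{clm:draw} again, we may perform the calls to \Draw{} made by $\Insert(e)$ before the first experiment as well. Let $j$ be the level at which the loop stops. Since $e$ descends at all earlier levels, $W^e_k$ and $W^e_j$ agree on $(x(u),x(w))$ in every completion. If the loop stops in step~(b), the experiments now coincide.

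Suppose that it stops in step~(a). The probability of a completion is the product of the probabilities of its new letters as random letters and of one factor $K$ per forest edge. These factors are symmetric, and all vertices on the reversed path have depth $j$. So re-rooting does not change the law of the completion.

After re-rooting, the suffix of $w$ has law $\pi_j$ and is independent of the words in other trees, including $x(u)$. Condition on those words in the first experiment. Since $W^e_j$ is balanced, $y(e)=1$ with probability $1/3$. By Bayes' rule, given $y(e)$ the suffix of $w$ has law~\eqref{eq:child}. The descendants of $w$ are generated from $x(w)$ as before. This is the second experiment.
\end{proof}

\subsection{The Simulator Does Less Work at Each Level}

Now let the table be random again. By Observations~\ref{obs:local} and~\ref{obs:child}(i), the actions of the simulator depend only on the entries it has read. So, given the history of the simulation, the unread entries are still independent and have their original laws.

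Let $T_j$ be the total number of calls $\Draw(\cdot,j)$, including those that return at once, and let $t_j=\E T_j$. The goal of this subsection is the following recurrence.

\begin{lemma}\label{lem:recurrence}
We have $t_k=O(pQ)$, and $t_{j+1}=O\big(\gamma_j(t_j+1)\big)$ for $k\le j<L$.
\end{lemma}

Fix $j$ with $k\le j<L$, and put $h=\lceil(j+1)/k\rceil$. Since $(j+1)/k\le h\le2(j+1)/k$,
\begin{equation}\label{eq:h}
\lambda_j^{\,h}\le\gamma_j\qquad\text{and}\qquad d_{j+1}^{\,2h}\le N^{4/k}.
\end{equation}
Let $H$ be the graph of candidates whose modes at levels $k,\dots,j$ are all deep. It contains each pair independently with probability $d_{j+1}/N$. Let $R$ be the growing set of vertices whose letter at position $j$ has been drawn. We call a run of \Insert{} an \emph{insertion}.

\begin{definition}[Near Query]
A query is \emph{near} if, just before it is made, both endpoints lie on found candidates, and some endpoint is within distance $2h$ of $R$ or of the other endpoint along found edges of $H$. An insertion is near if its query is.
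\end{definition}

\begin{definition}[Long Insertion]
An insertion is \emph{long} if it causes a call $\Draw(\cdot,j)$ and, at its start, the path from some endpoint to its root begins with $h$ edges whose level-$j$ modes are unread and deep.
\end{definition}

\begin{claim}\label{clm:three}
An insertion that executes step~(b) at level $j+1$ is near, is long, or reads a special level-$j$ mode (possibly inside a call to \Draw).
\end{claim}
\begin{proof}
Suppose that none of the three holds. Both endpoints lie on previously found candidates, since otherwise step~(a) would have applied at level $k$. Consider the moment at which step~(a) is tested at level $j+1$, and take the paths from $u$ and $w$ to their roots. So far the insertion has changed the forest only by deleting edges, so these are initial segments of the paths at its start. Both endpoints now have depth greater than $j$, so both paths lie in $H$ by $(*)$.

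Suppose that one of the paths has at least $h$ edges. As the insertion is not near, the first $h$ vertices of that path were outside $R$ at the start. By $(*)$, the level-$j$ modes of its first $h$ edges were then unread. These modes are deep, so the insertion is long, a contradiction.

Thus both paths have fewer than $h$ edges. As the insertion is not near, they end at different roots, and the root of $w$ had depth at most $j$ at the start. Up to this moment, the insertion could have drawn a letter at position $j+1$ only after reading a special level-$j$ mode. So that root now has depth exactly $j+1$. Hence step~(a) applies, and step~(b) is not executed.
\end{proof}

\begin{claim}\label{clm:counts}
Over the whole simulation, the expected number of
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item special level-$j$ modes that are read is at most $2\gamma_jt_j$;
\item long insertions is at most $2\gamma_jt_j$;
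\item near insertions is $O\big(N^{-1/k}(t_j+1)\big)$.
\end{enumerate}
\end{claim}
\begin{proof}
(i) A level-$j$ mode is read either by a call $\Draw(\cdot,j)$ or by \Insert{} right after two such calls. So at most $2T_j$ of them are read. None is read twice, so each is special with probability $\gamma_j$ given the history.

(ii) Condition on the history up to the first call $\Draw(\cdot,j)$ in an insertion. The insertion has read no level-$j$ mode yet, so it is long with probability at most $2\lambda_j^h\le2\gamma_j$. At most $T_j$ insertions cause such a call.

(iii) Whether a query is near is determined by the earlier history and the modes. So the expected number of near insertions is $p$ times the expected number of near queries.

We always have $|R|\le2T_j$. Indeed, a letter $x_j(w)$ is drawn either by $\Draw(w,j)$, or by a call $\Draw(w,j-1)$ that itself calls $\Draw(\cdot,j)$ on the parent. By the Chernoff bound, except with probability $N^{-\omega(1)}$, at most $2pQ$ candidates are found and $H$ has maximum degree at most $2d_{j+1}$. In that case, a near query consists of one of at most $4pQ$ vertices $u$, together with a vertex within distance $2h$ of $R\cup\{u\}$ in $H$, where we take the final $R$. By~\eqref{eq:h}, the number of near queries is then at most
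\[
4pQ\,(2T_j+1)\,(2d_{j+1}+1)^{2h}=O\big(pQ\,N^{4/k}(T_j+1)\big).
\]
In the exceptional case it is at most $N^2$. The claim follows from $p^2Q=N^{-5/k}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:recurrence}]
A call to \Draw{} directly makes at most one call at its own level, and it makes none if it reads a plain mode and tosses heads. For large $N$, it therefore makes such a call with probability at most $2/3$ given the history. Say that a call is \emph{primary} if it does not arise in this way, and let $P_i$ be the number of primary calls at level $i$. Then $t_i\le\E P_i+\frac23t_i$. Since $T_i$ is bounded, $t_i\le3\E P_i$.

At level $k$, each found candidate causes at most four primary calls, so $t_k\le12pQ$. At level $j+1$, there are at most two primary calls for each special level-$j$ mode that is read, two for each execution of step~(b) at level $j+1$, and no others. Claims~\ref{clm:three} and~\ref{clm:counts}, with $N^{-1/k}\le\gamma_j$, give $\E P_{j+1}=O(\gamma_j(t_j+1))$.
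\end{proof}

\subsection{Proof of Lemma~\ref{lem:indist}}

\begin{proof}
Since $\sum_{j=k}^{L-1}1/j\ge\ln(L/k)\ge k$, we have $\prod_{j=k}^{L-1}\gamma_j\le1/N$. There are constantly many levels, so iterating Lemma~\ref{lem:recurrence} gives
\[
t_L=O\Big(pQ\prod_{j=k}^{L-1}\gamma_j+\gamma_{L-1}\Big)=O\big(N^{-6/k}+\gamma_{L-1}\big)=o(1).
\]
Run the simulators for \yesdist{} and \nodist{} with the same table and the same random choices. By Observations~\ref{obs:local} and~\ref{obs:child}(i), they behave identically until the first call $\Draw(\cdot,L)$. So their answers differ with probability at most $\Pr[T_L\ge1]\le t_L=o(1)$. By Lemma~\ref{lem:exact}, this bounds the total variation distance between the laws of the true answers.
\end{proof}

\end{document}
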